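\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}

\title[Mutation classes as stable equivalence classes]
{Mutation classes from closed surfaces as stable equivalence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\gL}{\Lambda}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the algebras which are stably equivalent of Morita type to the
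Jacobian algebra of a triangulated closed surface with punctures. Unless the
surface is a sphere with four punctures, they form a finite list, namely the
Jacobian algebras in a single mutation class of quivers with potentials, and
they are all derived equivalent. In particular, the Auslander-Reiten
conjecture on the number of simple modules holds for stable equivalences of
Morita type involving one of these algebras.

The proof describes these mutation classes by three properties which such
equivalences preserve, and recovers the genus and the number of punctures from
two stable invariants.
\end{abstract}

\maketitle

\section{Motivation and Summary of Results}

Throughout, $K$ is an algebraically closed field of any characteristic.
Algebras are finite-dimensional, basic, connected and different from $K$.
Modules are finite-dimensional right modules, paths are composed from left to
right, and $n(A)$ is the number of simple $A$-modules.

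Two symmetric algebras can be compared on several levels. The most concrete is
that of \emph{algebra mutations}. Given a vertex $k$ without loops in the
quiver of a symmetric algebra $A$, the arrows at $k$ define two tilting
complexes
\[
T^-_k = \bigl(P_k \to \bigoplus_{j \to k} P_j\bigr) \oplus
\bigoplus_{i \neq k} P_i, \qquad
T^+_k = \bigl(\bigoplus_{k \to j} P_j \to P_k\bigr) \oplus
\bigoplus_{i \neq k} P_i,
\]
where $P_i=e_iA$ lies in degree $0$ for $i \ne k$. We write $\mu^-_k(A)$ and
$\mu^+_k(A)$ for their endomorphism algebras. The next level is derived
equivalence. By Rickard~\cite{Ri}, it implies in turn a \emph{stable
equivalence of Morita type}. This is a pair of bimodules ${}_AM_B$ and
${}_BM'_A$, projective on either side, such that $M \otimes_B M' \simeq A
\oplus P$ and $M' \otimes_A M \simeq B \oplus P'$ with projective bimodules
$P$ and $P'$.

Much less is known on this last level. Auslander and Reiten conjectured that
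stably equivalent algebras have the same number of non-projective simple
modules~\cite{ARS}. Mart\'{\i}nez-Villa reduced the problem to self-injective
algebras~\cite{MV}, and no general proof is known even for equivalences of
Morita type between symmetric algebras, see~\cite{LZZ}. Among tame algebras,
the conjecture holds for special biserial ones~\cite{AZ1}. For equivalences of
Morita type it was proved by Zhou and Zimmermann for tame blocks and for
symmetric algebras of polynomial growth~\cite{ZZ1,ZZ2}.

Our starting point is an idea of Ladkani~\cite{La1}. When the mutations of a
quiver with potential (QP) are realized by algebra mutations, and invariants
prevent any other algebra from being equivalent to its Jacobian algebra, a
finite mutation class becomes a complete list of the algebras in an
equivalence class. He carried this out for derived equivalence and certain
unpunctured surfaces with boundary, where the algebras are gentle. We apply the
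idea to stable equivalence and closed surfaces. The role of gentleness is taken
over by the following conditions on an algebra $A$.
\begin{enumerate}
\item[$(\sigma_1)$]
$A$ is symmetric, tame and of infinite representation type.
\item[$(\sigma_2)$]
$\Omega^4 X \simeq X$ for every object $X$ of the stable module category of
$A$.
\item[$(\sigma_3)$]
The center of $A$ has dimension $n(A)+1$.
\end{enumerate}
The dimension in $(\sigma_3)$ is the smallest possible for a symmetric algebra,
whose center always contains the unit and the socle.

\subsection{Mutation classes from closed surfaces}

Let $g \geq 0$ and $p \geq 1$, with $p \geq 4$ if $g=0$, and consider a closed
oriented surface of genus $g$ with $p$ punctures. An ideal triangulation $\tau$
is \emph{nice} if every puncture has valence at least $3$. Its quiver $Q_\tau$
has $6g-6+3p$ vertices, an oriented $3$-cycle $\Delta$ for every triangle, and
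an oriented cycle $C_x$ around every puncture $x$. Given scalars $c_x \in
K^\times$, the potential of Labardini-Fragoso~\cite{LF} is
\[
W_{\tau,c} = \sum_{\Delta} \Delta - \sum_x c_x C_x .
\]
When $(g,p)=(0,4)$ we always require that $\prod_x c_x \neq 1$. Let
$\cT_{g,p}$ be the class of the Jacobian algebras $\cP(Q,W)$ of all the QPs
obtained from some $(Q_\tau,W_{\tau,c})$ by mutations in the sense
of~\cite{DWZ}.

Ladkani showed that the Jacobian algebras of the triangulations of a closed
surface are finite-dimensional, symmetric and derived equivalent to each
other~\cite{La2,La3}. They are tame~\cite{GLS}, but they are not special
biserial, their Cartan matrices are singular, and for $(g,p) \neq (0,4)$ they
are not of polynomial growth~\cite{ES1}. The results on stable equivalence
quoted above therefore do not apply to them, apart from the case $(0,4)$. Our
main result is the following.

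\begin{theorem} \label{t:main}
Let $(g,p) \neq (0,4)$ and $\gL \in \cT_{g,p}$. The following are equivalent
for any algebra $B$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $B$ is stably equivalent of Morita type to $\gL$.
\item $B$ is derived equivalent to $\gL$.
\item $B$ is obtained from $\gL$ by a sequence of algebra mutations.
\item $B \in \cT_{g,p}$.
\end{enumerate}
Moreover, $\cT_{g,p}$ contains only finitely many algebras up to isomorphism.
\end{theorem}

The implication from (a) to (d) holds also for $(g,p)=(0,4)$, which gives the
next statement.

\begin{cor*}
If $B$ is stably equivalent of Morita type to an algebra in $\cT_{g,p}$, then
$n(B)=6g-6+3p$. Thus the Auslander-Reiten conjecture holds for every stable
equivalence of Morita type involving such an algebra.
\end{cor*}

We do not treat stable equivalences which are not of Morita type. Nor do we
claim that a given equivalence in (a) is induced by one in (b).

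\subsection{Stable invariants}

Theorem~\ref{t:main} combines two results. The first describes the union of
the classes $\cT_{g,p}$ without reference to a quiver.

\begin{theorem} \label{t:char}
The class of algebras satisfying $(\sigma_1)$, $(\sigma_2)$ and $(\sigma_3)$ is
closed under stable equivalences of Morita type. It is the union of the classes
$\cT_{g,p}$.
\end{theorem}

Erdmann and Skowro\'nski classified the algebras satisfying $(\sigma_1)$ and
$(\sigma_2)$ whose quiver has at least three vertices and is
\emph{$2$-regular}, meaning that two arrows start and two arrows end at every
vertex~\cite{ES2}. For restrictions on other quivers see~\cite{EHS}. Regularity
is not preserved even by mutations. Our task is to show that, under
$(\sigma_3)$, mutations always lead back to a $2$-regular quiver. The passage
from tameness to finite mutation type follows Geiss, Labardini-Fragoso and
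Schr\"oer~\cite{GLS}, except that here no potential is available at the outset.

The second result separates the classes. Let $s(A)$ be the rank of the
Grothendieck group of the stable module category of a self-injective algebra
$A$. Let $r(A)$ be the dimension of a maximal torus in $\Out^0(A)$, the
identity component of its group of outer automorphisms. Both numbers are
preserved by stable equivalences of Morita type, the latter by a theorem of
Rouquier~\cite{Ro}. The use of $r(A)$ is borrowed from the work of Antipov and
Zvonareva on derived equivalences of Brauer graph algebras~\cite{AZ2}.

\begin{theorem} \label{t:inv}
Let $\gL \in \cT_{g,p}$. Then
\[
s(\gL)=6g-6+2p \qquad \text{and} \qquad r(\gL) \in \{2g,\,2g+1\}.
\]
Hence algebras belonging to different pairs $(g,p)$ are never stably equivalent
of Morita type.
\end{theorem}

Table~\ref{tab} shows that $s$ alone does not determine the number of simple
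modules. A representative quiver for each class is given in
Section~\ref{sec:quivers}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c||c|}
\hline
$(g,p)$ & $s(\gL)$ & $\lfloor r(\gL)/2 \rfloor$ & Simple modules \\
\hline
$(1,1)$ & 2 & 1 & 3 \\
$(0,4)$ & 2 & 0 & 6 \\
$(1,2)$ & 4 & 1 & 6 \\
$(0,5)$ & 4 & 0 & 9 \\
$(2,1)$ & 8 & 2 & 9 \\
$(1,4)$ & 8 & 1 & 12 \\
$(0,7)$ & 8 & 0 & 15 \\
\hline
\end{tabular}
\end{center}
\caption{Stable invariants of $\gL \in \cT_{g,p}$ for some small pairs.}
\label{tab}
\end{table}

\section{On the proofs}

Let $\cA$ be the class of algebras satisfying $(\sigma_1)$, $(\sigma_2)$ and
$(\sigma_3)$. For an algebra $A$ we denote its radical by $J$, its quiver by
$Q_A$, and its simple modules by $S_i$. The number of arrows from $i$ to $j$ is
$a_{ij}=\dim\Ext^1(S_i,S_j)$, and we put $b_{ij}=a_{ij}-a_{ji}$. The symbols
$\hom$ and $\ext^m$ stand for the dimensions of $\Hom$ and $\Ext^m$, and
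$D=\Hom_K(-,K)$.

\subsection{Traces and stable equivalences}

As $A$ is basic, the span $[A,A]$ of the commutators lies in $J$. Put
\[
N(A)=J/[A,A].
\]
A \emph{trace} is a linear form vanishing on $[A,A]$. If $A$ is symmetric, it
has a trace $\lambda$ which vanishes on no non-zero ideal, and $z \mapsto
\lambda(z\,\cdot)$ identifies the center of $A$ with the space of traces. Thus
the center has dimension $n(A)+\dim N(A)$, and $(\sigma_3)$ says that $\dim
N(A)=1$.

This reformulation matters, since we do not yet know that $n(A)$ is a stable
invariant. The next lemma is a standard application of transfer maps,
compare~\cite{LZZ,ZZ1}.

\begin{lemma} \label{l:transfer}
If $A$ and $B$ are stably equivalent of Morita type, then $N(A) \simeq N(B)$.
\end{lemma}
\begin{proof}
Let ${}_AM_B$ be a bimodule which is projective over $B$. Sending $a \in A$ to
the Hattori-Stallings trace of its action on $M$ defines a linear map $t_M
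\colon A/[A,A] \to B/[B,B]$. These maps are additive in $M$, and they satisfy
$t_A=\mathrm{id}$ and $t_{M \otimes_B M'}=t_{M'}t_M$.

An element $a \in J$ acts nilpotently on the top of $M_B$, so $t_M(a)$ vanishes
modulo the radical of $B$. Hence $t_M$ maps $N(A)$ into $N(B)$. For an
indecomposable projective bimodule $P=Ae \otimes_K e'A$ we have
$t_P(a)=\operatorname{tr}_K(a|_{Ae})\,e'$, which is zero for $a \in J$. So if
$M$ and $M'$ define a stable equivalence of Morita type, then $t_M$ and
$t_{M'}$ restrict to mutually inverse maps between $N(A)$ and $N(B)$.
\end{proof}

\begin{prop} \label{p:closed}
The class $\cA$ is closed under stable equivalences of Morita type, and hence
under derived equivalences.
\end{prop}
\begin{proof}
Such a stable equivalence between connected non-simple algebras preserves the
property of being symmetric~\cite{Liu}. Any stable equivalence preserves the
representation type~\cite{Kr}. The functor $-\otimes_A M$ is exact and sends
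projectives to projectives, so it commutes with $\Omega$. This deals with
$(\sigma_1)$ and $(\sigma_2)$, and Lemma~\ref{l:transfer} deals with
$(\sigma_3)$. Finally, an algebra derived equivalent to a symmetric algebra is
symmetric and is stably equivalent to it of Morita type~\cite{Ri}.
\end{proof}

We will use $(\sigma_3)$ through the following observation.

\begin{lemma} \label{l:quot}
Let $A \in \cA$ and let $I \subseteq J$ be an ideal. If $N(A/I) \neq 0$, then
$I=0$.
\end{lemma}
\begin{proof}
If $I \neq 0$ then $\lambda(I) \neq 0$, so $I$ maps onto the one-dimensional
space $N(A)$. The cokernel of this map is $N(A/I)$.
\end{proof}

For a symmetric algebra, Auslander-Reiten duality reads $\sHom(X,Y) \simeq
D\sHom(Y,\Omega X)$. Together with $(\sigma_2)$ it gives, for each module $X$,
an isomorphism
\begin{equation} \label{e:dual}
\Ext^2(X,Y) \simeq D\sHom(Y,\Omega^3X) \simeq D\sHom(\Omega Y,X) \simeq
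D\Ext^1(Y,X)
\end{equation}
which is natural in $Y$. Write $A=KQ/I$ with $I$ admissible, and let $R$ be the
ideal generated by the arrows. By Bongartz~\cite{Bo}, minimal relations are
counted by $\Ext^2$ between simple modules. Therefore
\begin{equation} \label{e:rel}
\dim e_i\bigl(I/(IR+RI)\bigr)e_j = \ext^2(S_i,S_j) = a_{ji}.
\end{equation}

The use of traces to exclude short cycles goes back to Lenzing~\cite{Le}. It
also appears in the treatment of rigid potentials in~\cite{DWZ}.

\begin{prop} \label{p:acyclic}
The quiver of an algebra $A \in \cA$ has neither loops nor $2$-cycles.
\end{prop}
\begin{proof}
The coefficient of a loop is a trace on $A/J^2$. So if there is a loop, then
$J^2=0$ by Lemma~\ref{l:quot}. Being symmetric and connected, $A$ is then
$K[x]/(x^2)$, contrary to $(\sigma_1)$.

Thus there are no loops, and~\eqref{e:rel} shows that $e_iIe_i \subseteq R^3$
for all $i$. Suppose that $\alpha\beta$ is a $2$-cycle. The sum of the
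coefficients of $\alpha\beta$ and $\beta\alpha$ is a trace on $KQ$ which
vanishes on $I+R^3$. Hence $N(A/J^3) \neq 0$, and so $J^3=0$.

The paths of length $2$ from $i$ to $i$ are now linearly independent elements
of the one-dimensional socle of $P_i$, so there is at most one such path. An
arrow $\gamma$ starting at $i$ does not lie in this socle, which is isomorphic
to $S_i$. Hence $\gamma\gamma' \neq 0$ for some arrow $\gamma'$, and this
product lies in the socle, so it is a path from $i$ to $i$. It follows that at
most one arrow starts at $i$. Dually, at most one arrow ends there. So $A$ is a
Nakayama algebra, again contrary to $(\sigma_1)$.
\end{proof}

\subsection{Mutations of algebras and of their quivers}

Let $A \in \cA$. By Propositions~\ref{p:closed} and~\ref{p:acyclic}, the
algebras $\mu_k^{\pm}(A)$ are defined for all $k$ and belong to $\cA$. The
complexes $T_k^{\pm}$ are the two silting mutations of $A$ at $P_k$, and these
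operations are inverse to each other~\cite{AI}. In particular
$\mu^-_k\mu^+_k(A) \simeq A$.

To compute the mutated quiver we use an analogue of Palu's antisymmetric
form~\cite{Pa}. For modules $X$ and $Y$, set
\[
\langle X,Y \rangle = \ext^1(X,Y)-\ext^1(Y,X)-\hom(X,Y)+\hom(Y,X).
\]
Then $\langle S_i,S_j \rangle=b_{ij}$.

\begin{lemma} \label{l:form}
For $A \in \cA$, this form is additive on short exact sequences in each
variable. There is a vector $v$ with positive entries such that $\sum_j
b_{ij}v_j=0$ for all $i$.
\end{lemma}
\begin{proof}
Let $0 \to Y' \to Y \to Y'' \to 0$ be exact. For a function $F$ on modules put
$\delta F=F(Y')-F(Y)+F(Y'')$. The long exact sequence of $\Hom(X,-)$ gives
\[
\delta\hom(X,-)-\delta\ext^1(X,-)+\delta\ext^2(X,-) =
\dim\operatorname{coker}\bigl(\Ext^2(X,Y) \to \Ext^2(X,Y'')\bigr).
\]
By~\eqref{e:dual}, the right hand side is the dimension of the kernel of
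$\Ext^1(Y'',X) \to \Ext^1(Y,X)$, which equals $\delta\hom(-,X)$. Since
$\ext^2(X,-)=\ext^1(-,X)$, we get $\delta\langle X,-\rangle=0$. Additivity in
the first variable follows by antisymmetry.

Let $v$ be the dimension vector of the regular module. As $A$ is basic and
self-injective, $\sum_j b_{ij}v_j=\langle S_i,A\rangle =
-\hom(S_i,A)+\hom(A,S_i)=0$.
\end{proof}

We call a quiver \emph{balanced} if it admits a vector $v$ as in the lemma.

\begin{prop} \label{p:FZ}
Let $A \in \cA$. The quiver of $\mu^+_k(A)$ is the Fomin-Zelevinsky mutation of
$Q_A$ at $k$.
\end{prop}
\begin{proof}
For $i \neq k$, let $E_i$ be the representation with $K$ at the vertex $i$,
with $K^{a_{ki}}$ at the vertex $k$, and zero elsewhere. The arrows $k \to i$
act as the coordinate projections and all other arrows act as zero. Paths of
length $2$ act as zero, so $E_i$ is an $A$-module. Its class in the
Grothendieck group is $[S_i]+a_{ki}[S_k]$. Put $X_i=E_i$ for $i \neq k$ and
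$X_k=S_k[-1]$.

Let $T_j$ be the summand of $T^+_k$ with index $j$. The complex computing
$\Hom(T_k,E_i[*])$ is the bijection $E_ie_k \to \bigoplus_{k \to j}E_ie_j$,
while that computing $\Hom(T_k,X_k[*])$ is $K$ in degree $0$. It follows that,
for all $i$ and $j$, the space $\Hom(T_j,X_i[m])$ is one-dimensional if $i=j$
and $m=0$, and vanishes otherwise. So the derived equivalence sends the $X_i$
to the simple modules of $A'=\mu^+_k(A)$. Denoting the data of $A'$ by primes,
we get
\[
a'_{ij}=\dim\Hom(X_i,X_j[1]), \qquad
\Hom(X_i,X_j[m])=0 \quad \text{for } i \neq j,\ m \leq 0.
\]

If $i,j,k$ are distinct, then Lemma~\ref{l:form} gives
\[
b'_{ij}=\langle E_i,E_j\rangle = b_{ij}+a_{ki}b_{kj}+a_{kj}b_{ik}
= b_{ij}+a_{ik}a_{kj}-a_{jk}a_{ki}.
\]
For $i \neq k$ we have $\hom(S_k,E_i)=\ext^1(S_k,E_i)=0$. Moreover
$a'_{ik}=\hom(E_i,S_k)$ and $a'_{ki}=\ext^2(S_k,E_i)=\ext^1(E_i,S_k)$. Hence
\[
b'_{ki}=\langle E_i,S_k\rangle=-b_{ki}.
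\]
Neither $Q_A$ nor $Q_{A'}$ has loops or $2$-cycles, by
Proposition~\ref{p:acyclic}. So these quivers are determined by $(b_{ij})$ and
$(b'_{ij})$, and the two formulas are the mutation rule.
\end{proof}

When a potential is present, it is carried along as well.

\begin{prop} \label{p:QP}
Let $(Q,W)$ be a reduced QP with $\cP(Q,W) \in \cA$. Then, for every vertex
$k$,
\[
\mu^-_k(\cP(Q,W)) \simeq \cP(\mu_k(Q,W)) \simeq \mu^+_k(\cP(Q,W)).
\]
\end{prop}
\begin{proof}
Mizuno~\cite[Theorem~1.1]{Mi} proved that if $\cP(Q,W)$ is finite-dimensional
and self-injective and $k$ lies on no $2$-cycle, then the endomorphism algebra
of the left silting mutation at $P_k$ is $\cP(\mu_k(Q,W))$. This applies by
Proposition~\ref{p:acyclic} and gives one isomorphism. Applying it to the
opposite QP gives the other.
\end{proof}

\subsection{A necessary condition on the quiver}

We use the terminology of~\cite{FST} for marked surfaces. Recall that any
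collection of compatible arcs extends to an ideal triangulation, and that the
quivers of all the ideal triangulations of a surface are mutation equivalent. A
quiver with an arrow starting at a source or ending at a sink is not balanced.

\begin{lemma} \label{l:boundary}
If the quiver of a triangulated surface with non-empty boundary is connected
and has at least three vertices, then some quiver in its mutation class is not
balanced.
\end{lemma}
\begin{proof}
Discs with at most one puncture and unpunctured annuli give the types $A$, $D$
and $\tilde{A}$, whose mutation classes contain acyclic quivers. So assume that
the surface is none of these. Fix a boundary segment with endpoints $x$ and
$y$, possibly equal.

We first find a triangulation containing a loop at $x$ and a loop at $y$. In
positive genus, take a non-separating loop at $x$. In genus zero there are at
least two punctures or boundary components besides the component through $x$,
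and we take a loop at $x$ enclosing exactly one of them. This suffices if
$x=y$. Otherwise, cut along the chosen loop. The piece containing $y$ is not an
unpunctured disc, so it contains a non-contractible simple loop at $y$. This
loop is an arc, since the boundary segments at $y$ have distinct endpoints.
Complete the two loops to a triangulation.

Suppose that its quiver is balanced by a vector $v$. Call the inner arc of a
self-folded triangle a \emph{radius}. For an arc $\gamma$ which is not a
radius, put $\ell(\gamma)=v_\gamma+v_{\gamma'}$ if $\gamma$ is the loop
enclosing a radius $\gamma'$, and $\ell(\gamma)=v_\gamma$ otherwise. Put
$\ell=0$ on boundary segments. In a triangle which is not self-folded, assign
to the corner between the sides $\gamma_1$ and $\gamma_2$, opposite to
$\gamma_3$, the weight
\[
\tfrac12\bigl(\ell(\gamma_1)+\ell(\gamma_2)-\ell(\gamma_3)\bigr).
\]

Consider the equation $\sum_j b_{\gamma j}v_j=0$. If $\gamma$ is the diagonal
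of a quadrilateral formed by two triangles which are not self-folded, it says
that the two pairs of opposite sides have the same sum of $\ell$. Equivalently,
at each end of $\gamma$ the two adjacent corners have equal weights. If
$\gamma$ encloses a radius, it says that the other two sides of the outer
triangle have the same $\ell$. Then both corners of that triangle adjacent to
$\gamma$ have weight $\ell(\gamma)/2$.

Going around a marked point $z$ and skipping the self-folded triangles, we see
that all the corners at $z$ have the same weight $w(z)$. Hence
$\ell(\gamma)=w(z)+w(z')$ for every boundary segment or arc $\gamma$ with
endpoints $z,z'$, other than a radius. A loop is never a radius, so our two
loops give $w(x)>0$ and $w(y)>0$. But the boundary segment gives $w(x)+w(y)=0$,
a contradiction.
\end{proof}

\begin{prop} \label{p:quiver}
Let $A \in \cA$. Then $n(A) \geq 3$, and a sequence of mutations $\mu^+_k$
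takes $A$ to an algebra with a $2$-regular quiver.
\end{prop}
\begin{proof}
By Proposition~\ref{p:FZ}, every quiver in the mutation class of $Q_A$ is the
quiver of an algebra in $\cA$ obtained from $A$ by such a sequence. Each of
these quivers is therefore balanced, which forces $n(A) \geq 3$. By tameness,
none of them has three parallel arrows. So the mutation class is finite.

By the theorem of Felikson, Shapiro and Tumarkin~\cite{FeST}, the class either
arises from a marked surface or contains one of the quivers
\[
E_6,\ E_7,\ E_8,\ \tilde{E}_6,\ \tilde{E}_7,\ \tilde{E}_8,\
E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\ X_6,\ X_7.
\]
Each of the first ten has a vertex incident to a single arrow, so it is not
balanced. The quiver $X_7$ has arrows $o \to x_i \rightrightarrows y_i \to o$
for $i=1,2,3$. After mutation at $o$ it contains the arrows $x_i \to o$, $x_i
\to y_i$ and $o \to y_i$. In the separated quiver these form a connected graph
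with $8$ vertices and $9$ edges. Any algebra with this quiver is thus wild,
already modulo the square of its radical.

So the class arises from a surface, which is closed by Lemma~\ref{l:boundary}.
Such a surface has a nice triangulation (see Section~\ref{sec:quivers}), and
the quiver of a nice triangulation is $2$-regular.
\end{proof}

\subsection{The algebras of nice triangulations}

Let $\tau$ be a nice triangulation of a closed surface with data $(g,p)$. We
recall the description of $Q_\tau$ from~\cite[\S2]{La2}. It is $2$-regular and
has no loops or $2$-cycles. Its arrows correspond to the corners of the
triangles. An arrow $\alpha$ is followed by two different arrows, $f(\alpha)$
in its triangle and $h(\alpha)$ around its puncture. Both $f$ and $h$ are
permutations of the arrows. Writing $\ba$ for the other arrow with the same
source as $\alpha$, we have
\[
\overline{f(\alpha)}=h(\alpha), \qquad h^{-1}(\ba)=f^{-1}(\alpha)=f^2(\alpha).
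\]
Two consecutive arrows of a path form an \emph{$f$-step} or an \emph{$h$-step}.
An \emph{$h$-path} is a path with only $h$-steps.

Attach to each puncture a weight $m \geq 1$ and a scalar $c \in K^\times$. Let
$m_\alpha$, $c_\alpha$ and $n_\alpha$ be the weight, the scalar and the valence
of the puncture of $\alpha$. Let $L_\alpha$ be the $h$-path of length $m_\alpha
n_\alpha-1$ starting with $\alpha$. The \emph{weighted surface algebra}
of~\cite{ES1} is the quotient of $KQ_\tau$ by the relations
\begin{equation} \label{e:wsa}
\alpha f(\alpha)=c_{\ba}L_{\ba}, \qquad \alpha \cdot f(\alpha) \cdot
hf(\alpha)=0
\end{equation}
for all arrows $\alpha$. When all the weights are $1$ we denote it by
$\gL(\tau,c)$. Our convention for $(g,p)=(0,4)$ excludes exactly the algebras
called \emph{singular tetrahedral} in~\cite{ES1}. By Theorems~1.1 and~1.2 of
that paper, $\gL(\tau,c)$ satisfies $(\sigma_1)$ and $(\sigma_2)$, and by its
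Proposition~5.8 it has dimension $\sum_x n_x^2$, where $n_x$ is the valence
of~$x$.

The facts in the next lemma are essentially those of~\cite{La2}. We include the
argument since it is needed for all nice triangulations.

\begin{lemma} \label{l:nice}
Let $\gL=\gL(\tau,c)$, with symmetrizing trace $\lambda$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $\gL \simeq \cP(Q_\tau,W_{\tau,c})$.
\item A cycle of positive length has non-zero value under $\lambda$ if and only
if it is, up to rotation, one of the cycles $\Delta$ or $C_x$.
\item $\gL \in \cA$.
\item The Cartan matrix of $\gL$ has rank $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The elements $\alpha f(\alpha)-c_{\ba}L_{\ba}$ are the cyclic derivatives
of $W_{\tau,c}$. They are linearly independent modulo $R^3$, since each path
$\alpha f(\alpha)$ occurs in exactly one of them. Their number is the number of
arrows, so by~\eqref{e:rel} they form a basis of $I/(IR+RI)$. Hence they
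generate the ideal of relations topologically in the complete path algebra.

(b), (c) The relations give $\alpha \cdot h(\alpha) \cdot fh(\alpha) =
c_{f(\alpha)}\,\alpha L_{f(\alpha)}=0$. So every path containing steps of both
kinds vanishes in $\gL$. If $\alpha$ starts at $i$, the relations also give
\[
\alpha f(\alpha)f^2(\alpha) = c_\alpha L_\alpha h^{-1}(\alpha) =
c_{\ba}L_{\ba}h^{-1}(\ba) = \ba f(\ba)f^2(\ba).
\]
Call this element $\omega_i$. Writing it as a $3$-cycle in the appropriate way,
we see that its product with any arrow contains steps of both kinds, so it is
zero. Thus $\gL$ is spanned by the $e_i$, the $\omega_i$ and the $h$-paths
starting with an arrow $\alpha$ and having length less than $n_\alpha$. There
are $\sum_x n_x^2$ of these, so they form a basis. In particular $\omega_i$
spans the socle of $P_i$, and $\lambda(\omega_i) \neq 0$.

Every cycle has length at least $3$. If, read cyclically, it has steps of both
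kinds, then one of its rotations vanishes in $\gL$. Otherwise it is a power of
a cycle $\Delta$ or $C_x$. Higher powers vanish, and first powers are non-zero
multiples of some $\omega_i$. This proves (b), and shows that the $\omega_i$
span $N(\gL)$. Rotating a triangle shows that the elements $\omega_i$ at its
three vertices agree in $N(\gL)$. As the quiver is connected, $\dim N(\gL)=1$.

(d) Let $\chi_x(i)$ be the number of ends of the arc $i$ at the puncture $x$.
The basis above shows that $\dim e_i\gL e_j=\sum_x\chi_x(i)\chi_x(j)$. So it is
enough to prove that the vectors $\chi_x$ are linearly independent over
$\mathbb{Q}$. If $\sum_x u_x\chi_x=0$, then $u_x+u_y=0$ along every arc. The
three sides of a triangle then force $u$ to vanish at its corners, so $u=0$.
\end{proof}

Let $G_\tau$ be the bipartite graph whose vertices are the triangles and the
punctures, and whose edges are the corners, that is, the arrows. It is
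connected. Let $n$ be the number of arcs and $t=4g-4+2p$ the number of
triangles. Since $p-n+t=2-2g$, the first Betti number of $G_\tau$ is
\begin{equation} \label{e:betti}
2n-(t+p)+1=n-1+2g.
\end{equation}

\begin{lemma} \label{l:scalars}
If $(g,p) \neq (0,4)$, then $\gL(\tau,c) \simeq \gL(\tau,1)$.
\end{lemma}
\begin{proof}
Rescaling the arrows multiplies each cycle $\Delta$ and $C_x$ by a factor. As
$G_\tau$ is connected and bipartite, these factors can be prescribed freely,
provided that their product over the triangles equals their product over the
punctures. Since $t-p=4g-4+p \neq 0$, there is $u \in K^\times$ with
$u^t=\prod_x(u/c_x)$. Prescribing $u$ for every triangle and $u/c_x$ for every
puncture turns $W_{\tau,c}$ into $uW_{\tau,1}$.
\end{proof}

\begin{prop} \label{p:regular}
An algebra $A \in \cA$ with a $2$-regular quiver is isomorphic to $\gL(\tau,c)$
for a nice triangulation $\tau$ of a closed surface.
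\end{prop}
\begin{proof}
We have $n(A) \geq 3$. By~\eqref{e:rel} and Proposition~\ref{p:acyclic},
$\Ext^2(S,S)=0$ for every simple module $S$, so its period is exactly $4$. The
Main Theorem of~\cite{ES2} now says that $A$ is either a higher tetrahedral
algebra, or is isomorphic modulo socles to a weighted surface algebra which is
not singular tetrahedral.

A higher tetrahedral algebra has the quiver of the tetrahedron. Modulo paths of
length at least $5$, each of its defining relations is either zero or a
difference of two parallel paths of length $2$, see~\cite[\S3]{ES2}. Sending
each arrow $i \to j$ to $\epsilon$ times the matrix unit $E_{ij}$ therefore
defines a homomorphism $A \to M_6(K[\epsilon]/(\epsilon^5))$. It shows that
$J^4 \neq 0$. On the other hand, the coefficient of $\epsilon^3$ in the matrix
trace is a trace on $A/J^4$ which does not vanish on a $3$-cycle. This
contradicts Lemma~\ref{l:quot}.

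So we are in the second case, and the weighted surface algebra has the quiver
$Q_A$. There are no loops, so its surface has no boundary. By
\cite[Theorem~1.4]{ES1}, a symmetric algebra isomorphic to it modulo socles is
then isomorphic to it. Gluing one oriented triangle for each $f$-orbit
identifies $Q_A$ with $Q_\tau$ for a triangulation $\tau$ of a closed oriented
surface. It is nice because there are no loops or $2$-cycles. Thus $A$ is given
by the relations~\eqref{e:wsa}.

It remains to show that all the weights are $1$. The quotient of $A$ by the
ideal generated by all the $\alpha f(\alpha)$ is the monomial algebra
$\bar{A}=KQ_\tau/(\alpha f(\alpha),L_\alpha)$. Its indecomposable projectives
have two-dimensional socles, so it is a proper quotient. If a puncture $x$ has
weight $m_x \geq 2$, then $n_x<m_xn_x-1$, so no rotation of $C_x$ contains a
relation of $\bar{A}$. The sum of the coefficients of these rotations is then a
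trace showing that $N(\bar{A}) \neq 0$. This again contradicts
Lemma~\ref{l:quot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
The first assertion is Proposition~\ref{p:closed}. By Lemma~\ref{l:nice} and
Proposition~\ref{p:QP}, each $\cT_{g,p}$ is contained in $\cA$ and consists of
the algebras obtained from the corresponding $\gL(\tau,c)$ by algebra
mutations. Conversely, let $A \in \cA$. By Propositions~\ref{p:quiver}
and~\ref{p:regular}, mutations $\mu^+_k$ take $A$ to some $\gL(\tau,c)$. The
inverse mutations take $\gL(\tau,c)$ to $A$, so $A$ lies in some $\cT_{g,p}$.
\end{proof}

\subsection{Recovering the surface}

\begin{prop} \label{p:torus}
For $\gL=\gL(\tau,c)$ we have $2g \leq r(\gL) \leq 2g+1$.
\end{prop}
\begin{proof}
Let $G$ be the group of automorphisms of $\gL$ fixing all the $e_i$. An
automorphism acting trivially on $\gL/J$ differs from an element of $G$ by an
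inner one, so $G^0$ maps onto $\Out^0(\gL)$. The inner automorphisms in $G$ are
given by the units of $\bigoplus_i e_i\gL e_i$. They form a group with maximal
torus $(K^\times)^n/K^\times$, where $n=n(\gL)$. Hence a maximal torus $H$ of
$G$ has dimension $r(\gL)+n-1$, and we must show that
\[
n-1+2g \leq \dim H \leq n+2g.
\]

The rescalings of the arrows which fix every $\Delta$ and every $C_x$ are
automorphisms. By~\eqref{e:betti} they form a torus of dimension $n-1+2g$. This
is the lower bound.

For the upper bound, note that the weights of $H$ on $\gL$ generate its
character group and are sums of weights on $J/J^2$. So $\Lie H$ acts faithfully
on $J/J^2$. An element $\partial \in \Lie H$ is a derivation of $\gL$ which
kills the $e_i$ and preserves $J$. For each arrow $\alpha$ write
\[
\partial\alpha = d_\alpha\alpha + (\text{a combination of other paths parallel
to } \alpha).
\]

We claim first that $\partial\alpha \equiv d_\alpha\alpha$ modulo $J^2$. This
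is clear unless $\ba$ is parallel to $\alpha$. In that case put
$\beta=f(\alpha)$, so that $h(\ba)=\beta$. If $n_{\ba}=3$, then
$h(\beta)=h^{-1}(\ba)=f(\beta)$, which is impossible. Hence $n_{\ba} \geq 4$,
so $\alpha\beta \in J^3$ by~\eqref{e:wsa}, and therefore $\partial(\alpha\beta)
\in J^3$. Modulo $J^3$ we have
\[
\partial(\alpha\beta) \equiv d'\,\ba\beta+d''\,\alpha\bar\beta,
\]
where $d'$ is the coefficient of $\ba$ in $\partial\alpha$ and $d''$ is that of
$\bar\beta$ in $\partial\beta$. The two paths on the right are distinct
$h$-paths. The $h$-paths of length $2$ are linearly independent modulo $J^3$,
because each relation of the first kind in~\eqref{e:wsa} involves its own path
$\alpha f(\alpha)$. So $d'=0$, proving the claim. Consequently the map
$\partial \mapsto (d_\alpha)$ is injective on $\Lie H$.

Next, $\partial$ acts on the one-dimensional space $N(\gL)$ by a scalar $u$.
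Thus $\lambda(\partial y)=u\lambda(y)$ for all $y \in J$. Let $Z$ be one of the
cycles $\Delta$ or $C_x$. Then $\partial Z$ is the sum of $\bigl(\sum_{\alpha
\in Z}d_\alpha\bigr)Z$ and a combination of cycles $Z'$, each obtained from $Z$
by replacing one arrow with a different path. Since $Z$ has length at least
$3$, the cycle $Z'$ retains a step of $Z$. If $\lambda(Z') \neq 0$, then by
Lemma~\ref{l:nice}(b) the cycle $Z'$ runs once through the orbit of $f$ or $h$
determined by that step. The same holds for $Z$, so the substituted path is the
original arrow, a contradiction. Hence $\lambda(Z')=0$, and as $\lambda(Z) \neq
0$ we obtain
\[
\sum_{\alpha \in Z}d_\alpha=u \qquad \text{for every } Z.
\]
Since $G_\tau$ is bipartite, the solutions of this system with $u=0$ form a
space of dimension~\eqref{e:betti} in any characteristic. Letting $u$ vary adds
at most one dimension. So $\dim H=\dim\Lie H \leq n+2g$.
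\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inv}]
A stable equivalence of Morita type between self-injective algebras is a
triangle equivalence, so it preserves $s$. It also induces an isomorphism of
the algebraic groups $\Out^0$ by~\cite{Ro}, so it preserves $r$. Every algebra
in $\cT_{g,p}$ is derived equivalent to some $\gL(\tau,c)$, so we may assume
that $\gL=\gL(\tau,c)$.

The Grothendieck group of the stable category is the cokernel of the Cartan
matrix. By Lemma~\ref{l:nice}(d) it has rank $n-p=6g-6+2p$. The statement about
$r(\gL)$ is Proposition~\ref{p:torus}. Finally, $r(\gL)$ determines $g$, and
then $s(\gL)$ determines $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and its corollary]
Assume (a), allowing $(g,p)=(0,4)$. By Theorem~\ref{t:char}, $B$ lies in some
$\cT_{g',p'}$, and by Theorem~\ref{t:inv} we have $(g',p')=(g,p)$. This proves
(d), as well as the corollary.

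From now on let $(g,p) \neq (0,4)$. Any two ideal triangulations of the surface
are related by flips~\cite{FST}. By~\cite[Theorem~30]{LF}, for fixed scalars a
flip corresponds to a mutation of QPs up to right equivalence. So, by
Proposition~\ref{p:QP} and Lemma~\ref{l:scalars}, all the algebras
$\gL(\tau,c)$ of the surface are connected by algebra mutations. The same then
holds for all the algebras in $\cT_{g,p}$, and (d) implies (c). Clearly (c)
implies (b), and (b) implies (a) by~\cite{Ri}.

The algebras in $\cT_{g,p}$ have only finitely many quivers, as the number of
vertices is fixed and at most two arrows are parallel. By
Propositions~\ref{p:FZ} and~\ref{p:quiver}, there is thus a bound on the number
of mutations needed to take any of them to an algebra with a $2$-regular
quiver. By Proposition~\ref{p:regular}, Theorem~\ref{t:inv} and
Lemma~\ref{l:scalars}, the latter algebra is $\gL(\tau,1)$ for a nice
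triangulation of our surface. There are finitely many of these up to
homeomorphism, so $\cT_{g,p}$ is finite up to isomorphism.
\end{proof}

\section{Quivers}
\label{sec:quivers}

We give a nice triangulation for every pair $(g,p)$ by listing the $3$-cycles
of its triangles. The quiver is the union of these cycles, each contributing
its own three arrows. This determines $f$, hence also $h$ and the
relations~\eqref{e:wsa}. For $(g,p) \neq (0,4)$, repeated mutation of the
resulting QP produces the whole list of algebras in Theorem~\ref{t:main}.

\subsection{The case $g>0$ and $p=1$}

Take a polygon with vertices $0,1,\dots,4g-1$ and identify its opposite sides.
Label the side from $j-1$ to $j$ by $x_j$, with indices modulo $2g$. Let $y_j$
be the segment from $0$ to $j$, so that $y_1=x_1$ and $y_{4g-1}=x_{2g}$. The
triangles give the cycles
\[
y_j \to x_{j+1} \to y_{j+1} \to y_j \qquad (1 \leq j \leq 4g-2).
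\]
The single puncture has valence $12g-6$. For $g=1$ this is the Markov quiver.

\subsection{The case $g=0$ and $p=4$}

The faces of the tetrahedron give the four cycles
\[
1 \to 2 \to 3 \to 1, \quad 1 \to 4 \to 5 \to 1, \quad
2 \to 5 \to 6 \to 2, \quad 3 \to 6 \to 4 \to 3.
\]
Every puncture has valence $3$.

\subsection{Adding a puncture}

Place a new puncture inside a triangle and join it to the three corners by arcs
$u$, $v$ and $w$. This replaces the cycle $i \to j \to k \to i$ of that
triangle by
\[
i \to v \to u \to i, \quad j \to w \to v \to j, \quad k \to u \to w \to k.
\]
The new puncture has valence $3$ and no other valence decreases, so the
triangulation stays nice. Starting from the two cases above, we reach every
pair $(g,p)$.

\end{document}
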